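\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{Triangular Totally Nonsingular Matrices over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangular matrix is totally nonsingular if its only vanishing minors are those forced to vanish by its shape. In this paper, we answer the following question, which arises from Pudl\'ak's work on tree codes: do $N\times N$ triangular totally nonsingular matrices exist over fields of size polynomial in $N$? We show that they do not. For every $K$ there is a $T$ such that, for large $N$, every $N\times N$ triangular matrix over a field with at most $N^K$ elements has a nontrivial $T\times T$ minor equal to zero. Over prime fields we give an explicit superpolynomial bound. We also give consequences for skew Schur functions and hierarchical secret sharing.
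\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ denote the field with $q$ elements. As soon as $q\geq 2N$, Cauchy matrices give $N\times N$ matrices over $\F_q$ with no vanishing minor. For a triangular matrix, some minors vanish because of the pattern of zeros. We call the remaining minors \emph{nontrivial}, and we call the matrix \emph{totally nonsingular} if all of them are nonzero.

Pudl\'ak \cite{Pud} showed that these matrices describe linear tree codes of the best possible distance. He reduced the problem of explicitly constructing the asymptotically good tree codes of Schulman \cite{Sch} to that of constructing such matrices over fields with polynomially many elements. His work left open whether the required matrices exist at all.

\begin{question*}
Is there a constant $K$ such that, for all large $N$, some field with at most $N^K$ elements admits an $N\times N$ triangular totally nonsingular matrix?
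\end{question*}

A generic choice of entries works when $q>4^N$, and the first two rows show that $q\geq N-1$ is necessary. We know of no earlier lower bound for general triangular matrices that is better than linear. Cohen, Haeupler, and Schulman \cite{CHS} avoided the question by working with the Pascal matrix over the integers.

The Toeplitz case has its own literature. There the matrices are called superregular, and they yield convolutional codes with a maximum distance profile \cite{GRS}. Hutchinson, Smarandache, and Trumpf \cite{HST} gave an exponential upper bound on the field size in this case. The closest earlier lower bound is due to Chen \cite{Che}, who showed that convolutional codes of length $n$ with a maximum distance profile of length $L$ need fields of size $\Omega_L(n^{L-1})$. That result concerns time-invariant codes, whose matrices are block Toeplitz, and in that setting it is quantitatively stronger than ours. The Question allows arbitrary entries, and we assume no relation among them.

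Our argument has some resemblance to the method that Anzis, Chen, Gao, Kim, Li, and Patrias \cite{ACG} used to study the probability that a Jacobi-Trudi determinant vanishes over $\F_q$. They work in a class of staircase-shaped matrices that is closed under pivoting. They then pivot repeatedly, and at each stage they compare a probability with conditional probabilities for smaller matrices in the class. We also pivot repeatedly, but the matrix is fixed and the pivots are random. In place of a conditional probability, we follow the conditional entropy of a vector that avoids the hyperplanes spanned by the columns. A sum-product argument shows that each round of pivots increases the entropy per coordinate by a fixed factor, unless a large part of the matrix is defined over a proper subfield. Since a coordinate carries at most $\log q$ bits, the second alternative must eventually occur, and we can then start again in the subfield.

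Several of our tools come from elsewhere. The counting in Section~\ref{sec:free} is modeled on the field size lower bound of Gopi, Guruswami, and Yekhanin \cite{GGY}. The sum-product argument is of the kind introduced by Bourgain, Katz, and Tao \cite{BKT}, written in the entropy language of Tao \cite{Tao}. Gaining entropy block by block is a familiar device in randomness extraction \cite{BIW} and in the theory of projections and self-similar measures \cite{Bou,Hoc}. We prove all the versions that we need.

The paper is arranged as follows. In Section~\ref{sec:review} we review minors and entropy. In Section~\ref{sec:towers} we introduce our class of matrices, which we call towers, and the operations on them. Section~\ref{sec:free} treats free vectors and already gives a nearly quadratic bound. Section~\ref{sec:entropy} contains three lemmas on entropy, and Section~\ref{sec:growth} uses them to show that pivoting increases entropy. In Section~\ref{sec:main} we answer the Question in the negative.

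\begin{thm*}[Corollary~\ref{cor:main}]
For every $K$ there are $T$ and $N_0$ with the following property. If $N\geq N_0$ and $q\leq N^K$, then every $N\times N$ upper triangular matrix over $\F_q$ has a nontrivial $T\times T$ minor equal to zero.
\end{thm*}

For general fields, the exponent that our proof gives tends to infinity extremely slowly. We do better when there is no large subfield, for example when $q$ is prime or $q=2^\ell$ with $\ell$ prime.

\begin{thm*}[Theorem~\ref{thm:prime}]
Let $N$ be sufficiently large, and suppose every proper subfield of $\F_q$ has at most $N^{1/3}$ elements. If there is an $N\times N$ triangular totally nonsingular matrix over $\F_q$, then $\log q\geq \frac12(\log N)^{11/10}$.
\end{thm*}

Both results remain far from the exponential upper bound. We close in Section~\ref{sec:misc} with two consequences and a conjecture on the true field size.

\section{Minors and entropy}\label{sec:review}

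We work with upper triangular matrices. The lower triangular case follows by transposition.

\begin{defn}
The minor of an upper triangular matrix with rows $r_1<\cdots<r_k$ and columns $c_1<\cdots<c_k$ is \emph{nontrivial} if $r_j\leq c_j$ for all $j$. The matrix is \emph{totally nonsingular} if all of its nontrivial minors are nonzero.
\end{defn}

\begin{ex}
Every nontrivial minor of the matrix below is $1$ or $2$, so it is totally nonsingular over $\F_q$ exactly when $q$ is odd.
\[
\begin{bmatrix}1&1&1\\0&1&2\\0&0&1\end{bmatrix}
\]
\end{ex}

All logarithms are to base $2$, and from now on we write $L=\log q$. All random variables take finitely many values, and $H$ denotes Shannon entropy. We use the chain rule and the fact that conditioning does not increase entropy. We also use \emph{submodularity}: if each of $X$ and $Y$ determines $Z$, and the pair $(X,Y)$ determines $W$, then
\[
H(Z)+H(W)\leq H(X)+H(Y).
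\]
The next two inequalities are standard; see \cite{Tao,GGMT}. The second is due to Kaimanovich and Vershik \cite{KV}.

\begin{lem}\label{lem:standard}
Let $X,Y,Z$ take values in $\F_q$.
\begin{enumerate}[(a)]
\item If $Y$ is independent of $(X,Z)$, then $H(X-Z)+H(Y)\leq H(X-Y)+H(Y-Z)$.
\item If $X,Y,Z$ are independent, then $H(X+Y+Z)+H(X)\leq H(X+Y)+H(X+Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), each of $(X-Y,Y-Z)$ and $(X,Z)$ determines $X-Z$. For (b), each of $(X+Y,Z)$ and $(X+Z,Y)$ determines $X+Y+Z$. In both cases the two pairs together determine $(X,Y,Z)$, and the result follows from submodularity and independence.
\end{proof}

The \emph{Ruzsa distance} between $\F_q$-valued random variables $X$ and $Y$ is
\[
d(X;Y)=H(X'-Y')-\tfrac12H(X)-\tfrac12H(Y),
\]
where $X'$ and $Y'$ are independent copies of $X$ and $Y$. It is symmetric, and it does not change when $X$ and $Y$ are multiplied by the same nonzero scalar. It satisfies the triangle inequality by Lemma~\ref{lem:standard}(a). Since $H(X'-Y')\geq\max(H(X),H(Y))$, we also have
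\begin{equation}\label{eq:close}
|H(X)-H(Y)|\leq 2d(X;Y).
\end{equation}

\section{Towers and their operators}\label{sec:towers}

\subsection{Towers}

It is convenient to describe our matrices by their columns. We write $\spn{S}$ for the span of $S$.

\begin{defn}
Let $n\geq T\geq 1$. A \emph{tower} of \emph{depth} $T$ and \emph{width} $n$ over $\F_q$ consists of a flag of $\F_q$-vector spaces
\[
0=V_0\subset V_1\subset\cdots\subset V_T=V,\qquad \dim V_i=i,
\]
and, for each $1\leq i\leq T$, a list $B_i$ of $n$ vectors in $V_i$, called the \emph{columns of level $i$}. A set of columns is \emph{admissible} if, for every $i$, it has at most $i$ members of level at most $i$. We require every admissible set to be linearly independent.
\end{defn}

Columns are distinguished by their positions, so two columns of level $1$ may be the same vector. Discarding columns gives a tower of smaller width, provided that at least $T$ remain on each level.

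\begin{ex}
The columns below form a tower of depth $2$ and width $3$ over $\F_3$.
\[
\left[\begin{array}{ccc|ccc}1&1&1&0&1&2\\0&0&0&1&1&1\end{array}\right]
\]
In any tower of depth at least $2$, the columns of level $2$ and one column of level $1$ span $n+1$ distinct lines in $V_2$. Hence
\begin{equation}\label{eq:linear}
q\geq n.
\end{equation}
\end{ex}

Any $i$ columns of level $i$ form a basis of $V_i$. Adding a column of level $i+1$ keeps this set admissible, so no such column lies in $V_i$. It follows that if $S$ has at most one column on each level, then
\begin{equation}\label{eq:triangular}
(V_a+\spn{S})\cap V_i=V_a+\spn{b\in S: b\text{ has level at most }i}\qquad\text{for }a\leq i.
\end{equation}
Indeed, if a linear combination uses a column of level greater than $i$, then the highest such column cannot be cancelled.

\begin{lem}\label{lem:matrix}
Let $n\geq T$ and $N\geq nT$. If some $N\times N$ upper triangular matrix over $\F_q$ has all of its nontrivial $T\times T$ minors nonzero, then there is a tower of depth $T$ and width $n$ over $\F_q$.
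\end{lem}

\begin{proof}
Keep only the rows $r_i=(i-1)n+1$ for $1\leq i\leq T$, and let $B_i$ consist of the columns numbered $(i-1)n+1,\ldots,in$. These columns lie in the span $V_i$ of the first $i$ unit vectors. Any admissible set can be enlarged, using columns of level $T$, to an admissible set $c_1<\cdots<c_T$. At most $j-1$ of these columns have level less than $j$, so $c_j\geq r_j$. The corresponding minor is therefore nontrivial, and so it is nonzero.
\end{proof}

\subsection{Operations on towers}

Our first operation selects consecutive levels. For $0\leq a<a+t\leq T$, the \emph{section} $V_{a+t}/V_a$ has as its columns the images of $B_{a+1},\ldots,B_{a+t}$. It is a tower of depth $t$ and width $n$. To see this, note that an admissible set of the section, together with $a$ columns of level $a$, is admissible in $V$. We use the same name for a column and for its image.

\begin{defn}
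A \emph{path} in a tower of depth $t\geq2$ is a sequence $P=(b_2,\ldots,b_t)$ with $b_i\in B_i$. A path is admissible, so $\spn{P}$ is a hyperplane. We write $\varphi_P$ for a nonzero linear functional that vanishes on it.
\end{defn}

Our second operation is the analogue of the elimination step $\psi$ of \cite{ACG}.

\begin{defn}
Let $V$ be a tower of depth $T=tm$, where $t\geq2$. For $1\leq j\leq m$, let $P_j$ be a path in the section $V_{jt}/V_{(j-1)t}$, and put $S=P_1\cup\cdots\cup P_m$. We define $\psi_S(V)$ to be the space $V/\spn{S}$. Its flag consists of the images of the spaces $V_{jt}$, and its columns of level $j$ are the images of $B_{jt}\setminus S$.
\end{defn}

In matrix terms, we pivot on the lowest nonzero entry of each column in $S$, delete the pivot rows and columns, and keep every $t$-th level.

\begin{lem}\label{lem:psi}
If $V$ has width $n$, then $\psi_S(V)$ is a tower of depth $m$ and width $n-1$. Moreover, if $S'$ is admissible in $\psi_S(V)$, then $S\cup S'$ is admissible in $V$.
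\end{lem}

\begin{proof}
By \eqref{eq:triangular}, the image of $V_{jt}$ has dimension $jt-j(t-1)=j$. Let $i=(j-1)t+r$ with $1\leq r\leq t$. The set $S$ has $(j-1)(t-1)+r-1=i-j$ columns of level at most $i$, and $S'$ has at most $j$. Thus $S\cup S'$ is admissible, and so $S'$ is independent modulo $\spn{S}$.
\end{proof}

\subsection{Random paths}

A \emph{random path} is chosen uniformly from the set of all paths.

\begin{lem}\label{lem:path}
Let $P=(b_2,\ldots,b_t)$ be a random path in a tower of depth $t\geq 2$ and width $n$.
\begin{enumerate}[(a)]
\item If $v\neq0$, then $\Pr(v\in\spn{P})\leq1/n$.
\item If $i\geq2$, $b\in B_i$ and $v\notin\spn{b}$, then $\Pr(v\in\spn{P}\mid b_i=b)\leq 1/n$.
\item The $n^{t-1}$ paths span distinct hyperplanes.
\end{enumerate}
\end{lem}

\begin{proof}
For distinct columns $b,b'\in B_j$ with $j\geq 2$, the set $\{b_2,\ldots,b_{j-1},b,b'\}$ is admissible. Hence
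\begin{equation}\label{eq:meet}
\spn{b_2,\ldots,b_{j-1},b}\cap\spn{b_2,\ldots,b_{j-1},b'}=\spn{b_2,\ldots,b_{j-1}}\subseteq V_{j-1}.
\end{equation}

For (a), suppose $v\in V_j\setminus V_{j-1}$. By \eqref{eq:triangular}, we have $v\in\spn{P}$ exactly when $v\in\spn{b_2,\ldots,b_j}$. This is impossible if $j=1$. If $j\geq2$, then by \eqref{eq:meet} it holds for at most one choice of $b_j$ once the other columns are fixed.

For (b), we may subtract a multiple of $b$ from $v$ so that $j\neq i$, and then the same argument applies.

For (c), suppose two paths first differ at level $j$. By \eqref{eq:triangular} and \eqref{eq:meet}, their hyperplanes have different intersections with $V_j$.
\end{proof}

\section{Free vectors}\label{sec:free}

\begin{defn}
A vector $x$ in a tower of depth $T$ is \emph{free} if $x\notin\spn{S}$ for every admissible set $S$ with $T-1$ members.
\end{defn}

By Lemma~\ref{lem:psi}, the image in $\psi_S(V)$ of a free vector of $V$ is free. We now show that the upper half of a tower supplies many free vectors to the lower half, and that a section cannot hold too many.

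\begin{lem}\label{lem:many}
Let $V$ be a tower of depth $2T$ and width $n$, where $T\geq2$. Then the section $V_T$ has at least $(n/T)^{T-1}$ free vectors.
\end{lem}

\begin{proof}
Fix two columns of $B_{2T}$, and consider the sets $A\subseteq B_{2T}$ of size $T+1$ that contain both. Since $n\geq 2T$, there are $\binom{n-2}{T-1}\geq(n/T)^{T-1}$ such sets. Counting dimensions, we may choose a nonzero vector $x_A\in\spn{A}\cap V_T$.

If $S$ is an admissible set of $T-1$ columns in $V_T$, then $S\cup A$ is admissible in $V$. Thus $\spn{S}\cap\spn{A}=0$, and $x_A$ is free.

Suppose that $x_A=x_{A'}$ with $A\neq A'$. The set $A\cup A'$ has at most $2T$ members, so it is independent, and therefore $x_A\in\spn{A\cap A'}$. But $A\cap A'$ has at most $T$ members, so it remains admissible when we add $T$ columns of level $T$. This gives $\spn{A\cap A'}\cap V_T=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:few}
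Let $V$ be a tower of depth $T$ and width $n$, and let $t\geq2$ and $0\leq a\leq T-t$. The free vectors in any one coset of $V_{a+t}$ lie in at most $q^{t+1}/n^{t-1}$ cosets of $V_a$.
\end{lem}

\begin{proof}
Fix $a$ columns of level $a$ and one column on each level above $a+t$. For a path $P$ in $V_{a+t}/V_a$, let $S_P$ consist of $P$ and these fixed columns. It is an admissible set with $T-1$ members. By \eqref{eq:triangular}, its span meets $V_{a+t}$ in $V_a+\spn{P}$.

Modulo $V_a$, the given coset is an affine space of dimension $t$. The span of $S_P$ cuts it in an affine hyperplane with direction $\spn{P}$, and free vectors avoid this hyperplane. By Lemma~\ref{lem:path}(c), we obtain $M=n^{t-1}$ affine hyperplanes, no two of them parallel. A uniformly random point lies on each of them with probability $1/q$, and these events are pairwise independent. By Chebyshev's inequality, the point lies on none of them with probability at most $q/M$.
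\end{proof}

Combining the two lemmas, with $a=0$ and $t=T$, gives a first improvement on \eqref{eq:linear}.

\begin{cor}
If $T\geq2$ and there is a tower of depth $2T$ and width $n$ over $\F_q$, then $q\geq (n^2/T)^{(T-1)/(T+1)}$.
\end{cor}

The exponent here stays below $2$. To go further, we pivot many times before comparing the two counts.

\section{Entropy results}\label{sec:entropy}

For $0\leq u\leq L$, put $\theta(u)=\min(u,L-u)$. Notice that $|\theta(u)-\theta(u')|\leq|u-u'|$.

\subsection{Dilates}

Our first lemma is a sum-product statement. It says that a random variable close to many of its dilates has entropy near $0$ or near $L$.

\begin{lem}\label{lem:dilates}
Let $\kappa\geq1$, and let $\Gamma\subseteq\F_q^\times$ be a set of at least $q^{1/\kappa}$ elements that lies in no proper subfield. If $U$ takes values in $\F_q$ and $d(U;\lambda U)\leq\varepsilon$ for all $\lambda\in\Gamma$, then
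\[
\theta(H(U))\leq40\kappa^5\varepsilon+6.
\]
\end{lem}

\begin{proof}
Let $U,U',U''$ be independent copies of $U$. Put $u=H(U)$ and $D(\lambda)=H(U-\lambda U')-u$. Thus $D(0)=0$, and $D(\lambda)=d(U;\lambda U)$ for $\lambda\neq0$. We claim that, for nonzero $\lambda$ and $\mu$,
\begin{gather*}
D(\lambda\mu)\leq D(\lambda)+D(\mu),\qquad D(1/\lambda)=D(\lambda),\\
D(-1)\leq2D(1),\qquad D(\lambda+\mu)\leq D(\lambda)+D(\mu)+D(1).
\end{gather*}
The first two follow from the triangle inequality and symmetry. For the third, Lemma~\ref{lem:standard}(b) gives
\[
H(U+U')\leq H(U''-U-U')\leq u+2D(1).
\]
For the fourth, Lemma~\ref{lem:standard}(a) with $X=U-\lambda U'$, $Y=\mu U''$ and $Z=\mu U'$ gives
\[
H(U-(\lambda+\mu)U')\leq H(U-\lambda U'-\mu U'')+D(1).
\]
By Lemma~\ref{lem:standard}(b), the first term on the right is at most $u+D(\lambda)+D(\mu)$.

Next we bound $D$ on all of $\F_q$. Suppose that $A\supseteq\Gamma\cup\{0,1\}$ and that $D\leq e$ on $A$. Let $R\supseteq A$ be the set of quotients of an element of $A-A$ by a nonzero element of $A-A$. The rules above give $D\leq5e$ on $A-A$ and $D\leq10e$ on $R$. If $R$ is closed under addition and multiplication, then it is a subfield containing $\Gamma$, so $R=\F_q$. Otherwise some sum or product $\xi$ of two elements of $R$ lies outside $R$, and $D(\xi)\leq21e$. Since $\xi\notin R$, the set $A+\xi A\supseteq A$ has $|A|^2$ elements. On this set we have $D\leq24e$.

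We start this process with $A=\Gamma\cup\{0,1\}$. We may take $e=2\varepsilon$, because $D(1)\leq D(\lambda)+D(1/\lambda)$ for $\lambda\in\Gamma$. After $j$ replacements, $A$ has at least $q^{2^j/\kappa}$ elements, so $2^j\leq\kappa$ and $24^j\leq\kappa^5$. The process therefore stops, and
\begin{equation}\label{eq:allsmall}
D(\lambda)\leq20\kappa^5\varepsilon\qquad\text{for all }\lambda\in\F_q.
\end{equation}

Finally, we average over $\lambda$. Let $p$ be the distribution of $U$, and put $J(y)=\min(-\log p(y),L)$. If $(v,v')\neq(y,y')$, then $v-\lambda v'=y-\lambda y'$ for at most one $\lambda$. Hence the average over $\lambda$ of $\Pr(U-\lambda U'=y-\lambda y')$ is at most $p(y)p(y')+1/q$. By Jensen's inequality,
\begin{align*}
\frac1q\sum_{\lambda\in\F_q}H(U-\lambda U')
&\geq\E\big[-\log\big(p(U)p(U')+1/q\big)\big]\\
&\geq\E\min\big(J(U)+J(U'),L\big)-1\\
&\geq 2\bar u-\bar u^2/L-1,
\end{align*}
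where $\bar u=\E J(U)$. In the last step we used $\min(x+x',L)\geq x+x'-xx'/L$ for $x,x'\in[0,L]$. We have
\[
0\leq u-\bar u=\sum_{0<p(y)<1/q}p(y)\log\frac1{q\,p(y)}\leq1,
\]
since each term is at most $1/q$. So the average of $D$ is at least $u(1-u/L)-3\geq\theta(u)/2-3$. Comparing this with \eqref{eq:allsmall} completes the proof.
\end{proof}

\subsection{Fibers}

The next lemma is a form of Tao's entropy version of the Balog-Szemer\'edi-Gowers theorem \cite{Tao}. It will matter that the conditioning is the same if $B$ is replaced by a nonzero multiple of itself.

\begin{lem}\label{lem:bsg}
Let $A$ and $B$ take values in $\F_q$. Let $A_b$ denote $A$ conditioned on $B=b$, and let $B_a$ denote $B$ conditioned on $A=a$. If $(a,b)$ is distributed as $(A,B)$, then
\[
\E\,d(A_b;-B_a)\leq3H(A+B)+\tfrac72H(A)+\tfrac72H(B)-5H(A,B).
\]
\end{lem}

\begin{proof}
Write $h_A,h_B,h_+,h$ for the entropies of $A$, $B$, $A+B$ and $(A,B)$. Given $(A,B)=(a,b)$, sample $A'$ from $A_b$ and, independently, $B'$ from $B_a$. Both $(A',B)$ and $(A,B')$ are distributed as $(A,B)$, and
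\[
H(A,A',B)=2h-h_B,\qquad H(A,A',B,B')=3h-h_A-h_B.
\]

Each of $(A,A')$ and $(A+B,A'+B)$ determines $A-A'$, and together they determine $(A,A',B)$. Hence
\[
H(A-A')\leq2h_A+2h_+-2h+h_B.
\]
Each of $(A',B,B')$ and $(A-A',A+B',B)$ determines $(A'+B',B)$, and together they determine all four variables. Hence
\[
H(A'+B',B)+3h-h_A-h_B\leq(h+h_B)+\big(H(A-A')+h_++h_B\big).
\]
Combining these gives $H(A'+B'\mid B)\leq3h_A+3h_B+3h_+-4h$. The result follows, since
\[
\E\,d(A_b;-B_a)=H(A'+B'\mid A,B)-\tfrac12(h-h_B)-\tfrac12(h-h_A).\qedhere
\]
\end{proof}

Now let $Y=(Y_1,\ldots,Y_t)$ take values in $\F_q^t$, and let $Y_{-k}$ denote $Y$ with its $k$-th coordinate omitted. For a value $y$ of $Y$, the \emph{$k$-th fiber} $U_k^y$ is $Y_k$ conditioned on $Y_{-k}=y_{-k}$. We put $u_k=H(U_k^y)$ and regard $u_k$ as a random variable, with $y$ distributed as $Y$. Thus $\E u_k=H(Y_k\mid Y_{-k})$.

Lemma~\ref{lem:dilates} allows a fiber to have entropy near $L$. We next show that this is rare when $Y$ has small support.

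\begin{lem}\label{lem:notfull}
Let $0<\delta\leq1$, and suppose $Y$ takes at most $q^{(1-\delta)t}$ values. If $\E\,\theta(u_1)\leq\eta$ and $\E|u_k-u_1|\leq\eta$ for all $k$, then $\E u_1\leq(7\eta+1)/\delta$.
\end{lem}

\begin{proof}
Let $G_k$ be the event $u_k>L/2$, and put $G=G_1$. Then $\E u_1\leq\eta+L\Pr(G)$, so we may assume $\Pr(G)>0$. For each $k$ we have $\E\,\theta(u_k)\leq2\eta$. On $G\setminus G_k$ we have $L=\theta(u_1)+|u_1-u_k|+\theta(u_k)$, and so $L\Pr(G\setminus G_k)\leq4\eta$.

Fix $k$, and condition on a value of $Y_{-k}$, which determines $u_k$. Let $\pi$ be the conditional probability of $G$. Let $v$ be the entropy of $Y_k$ when we also condition on $G$, with $v=0$ if $\pi=0$. Then $u_k\leq1+\pi v+(1-\pi)L$. Thus $\pi(L-v)\leq\theta(u_k)+1$ if $u_k>L/2$. If $u_k\leq L/2$, we use $\pi(L-v)\leq\pi L$ instead. Averaging over $Y_{-k}$ gives
\[
\Pr(G)\big(L-H(Y_k\mid Y_{-k},G)\big)\leq(2\eta+1)+L\Pr(G\setminus G_k)\leq6\eta+1.
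\]
By the chain rule, $\sum_kH(Y_k\mid Y_{-k},G)\leq H(Y\mid G)\leq(1-\delta)tL$. Summing over $k$, we obtain $\delta L\Pr(G)\leq6\eta+1$, and the result follows.
\end{proof}

\section{Growth under pivoting}\label{sec:growth}

Throughout this section, $K$, $t$ and $n$ are positive integers with
\[
t\geq4K,\qquad n\geq t^4,\qquad q\leq n^K,
\]
and we put $c=10^{-7}K^{-6}t^{-2}$. In particular, $n\geq10t$ and $L\leq n$. We also make the following assumption.
\begin{equation}\label{eq:star}
\text{There is no tower of depth $t$ and width $\lceil n/3\rceil$ over a proper subfield of $\F_q$.}\tag{$*$}
\end{equation}

\subsection{Subfields}

Given a basis of a vector space over $\F_q$, we say that a subspace is \emph{defined over} a subfield $\F_0$ if it is spanned by vectors with coordinates in $\F_0$. Intersections of such subspaces are again defined over $\F_0$.

\begin{lem}\label{lem:subfield}
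Let $P$ be a random path in a tower of depth $t$ and width $n$ over $\F_q$. For any basis and any proper subfield $\F_0$, the probability that $\spn{P}$ is defined over $\F_0$ is less than $1/2$.
\end{lem}

\begin{proof}
Suppose not. For $i\geq2$, let $B_i^*$ be the set of $b\in B_i$ such that, conditioned on $b_i=b$, the probability of this event exceeds $1/n$. Then $1/2\leq|B_i^*|/n+1/n$, so $|B_i^*|\geq n/2-1$.

Let $b\in B_i^*$, and intersect all the hyperplanes $\spn{P}$ that have $b_i=b$ and are defined over $\F_0$. The intersection contains $b$. By Lemma~\ref{lem:path}(b), it contains no vector outside $\spn{b}$. So $\spn{b}$ is defined over $\F_0$, and we may rescale $b$ to have coordinates in $\F_0$.

Remove one column $b_0$ from $B_2^*$, and use copies of $b_0$ as the columns of level $1$. Keep $\lceil n/3\rceil$ columns on each level, which is possible because $n/2-2\geq n/3$. The $\F_0$-spans of the levels form a flag with the correct dimensions, since any $i$ columns of $B_i$ span $V_i$. An admissible set of the new columns contains at most one copy of $b_0$, so it is also admissible in the original tower. We have built a tower that contradicts \eqref{eq:star}.
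\end{proof}

\subsection{A single section}

The following proposition is the main step of the paper.

\begin{prop}\label{prop:gain}
Let $W$ be a tower of depth $t$ and width $n$ over $\F_q$. Let $Y$ be a random vector in $W$ that takes at most $q^{t+1}/n^{t-1}$ values. Then the average of $H(\varphi_P(Y))$ over all paths $P$ is at least
\[
(1+c)\frac{H(Y)}t-2.
\]
\end{prop}

\begin{proof}
Put $\alpha=H(Y)/t$ and $h(P)=H(\varphi_P(Y))$, and let $\alpha+g$ be the average of $h(P)$. We must show that $g\geq c\alpha-2$. We divide the proof into three steps.

\textbf{Step 1:} We choose coordinates. The functionals $\varphi_P$ with $h(P)<\alpha$ cannot span the dual of $W$, since otherwise $t$ of them would give $H(Y)<t\alpha$. They therefore vanish at a common nonzero vector, and Lemma~\ref{lem:path}(a) gives $\Pr(h(P)<\alpha)\leq1/n$. As $\alpha\leq L\leq n$, it follows that $g\geq-1$ and that the average of $\max(h(P)-\alpha,0)$ is at most $g+1$.

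Put $\varepsilon=10(\max(g,0)+1)$, and call $P$ \emph{good} if $h(P)\leq\alpha+\varepsilon$. By Markov's inequality, a random path is good with probability at least $9/10$. By Lemma~\ref{lem:path}(a) again, the functionals of the good paths span the dual of $W$. Choose a basis $\varphi_1,\ldots,\varphi_t$ from among them, let $e_1,\ldots,e_t$ be the dual basis, and put $Y_k=\varphi_k(Y)$.

Let $\mathcal G$ be the set of good paths $P$ with $\varphi_P(e_k)\neq0$ for all $k$. It has probability at least $9/10-t/n\geq4/5$. Fix $P_0\in\mathcal G$. After rescaling the $\varphi_k$ and the $\varphi_P$, we may assume that
\[
\varphi_P=\varphi_1+\lambda_2(P)\varphi_2+\cdots+\lambda_t(P)\varphi_t\qquad\text{for }P\in\mathcal G,
\]
where all $\lambda_k(P)$ are nonzero and all $\lambda_k(P_0)$ equal $1$. We use the notation $U_k^y$ and $u_k$ of Section~\ref{sec:entropy} for these coordinates.

\textbf{Step 2:} We compare the fibers. Let $P\in\mathcal G$ and $k\geq2$. Condition on the $t-2$ coordinates other than $Y_1$ and $Y_k$, and apply Lemma~\ref{lem:bsg} to $A=Y_1$ and $B=\lambda_k(P)Y_k$. The conditional entropies of $A$, $B$ and $A+B$ are each at most $\alpha+\varepsilon$. That of $(A,B)$ is at least $t\alpha-(t-2)(\alpha+\varepsilon)$. Hence
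\[
\E\,d\big(U_1^y;-\lambda_k(P)U_k^y\big)\leq10(\alpha+\varepsilon)-5\big(2\alpha-(t-2)\varepsilon\big)=5t\varepsilon.
\]
Define
\[
\Delta_P(y)=\sum_{k=2}^td\big(U_1^y;-\lambda_k(P)U_k^y\big),\qquad
\Delta(y)=\Delta_{P_0}(y)+\frac1{|\mathcal G|}\sum_{P\in\mathcal G}\Delta_P(y).
\]
Then $\E\Delta(y)\leq10t^2\varepsilon$.

Fix $y$. Let $\mathcal G_y$ be the set of $P\in\mathcal G$ for which $\Delta_P(y)$ is at most four times its average over $\mathcal G$. This set has probability at least $\frac34\cdot\frac45>\frac12$. Put
\[
\Gamma_y=\{\lambda_k(P):P\in\mathcal G_y,\ 2\leq k\leq t\}.
\]
For $\lambda=\lambda_k(P)$ with $P\in\mathcal G_y$, the triangle inequality gives
\[
d(U_1^y;\lambda U_1^y)\leq d(U_1^y;-\lambda U_k^y)+d(-U_k^y;U_1^y)\leq\Delta_P(y)+\Delta_{P_0}(y)\leq4\Delta(y).
\]

By Lemma~\ref{lem:subfield}, the set $\Gamma_y$ lies in no proper subfield. Moreover, $\lambda_2(P)=\lambda$ implies $e_2-\lambda e_1\in\spn{P}$, which has probability at most $1/n$. So $|\Gamma_y|\geq n/2\geq q^{1/(2K)}$. We may therefore apply Lemma~\ref{lem:dilates} with $\kappa=2K$, and we obtain
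\[
\theta(u_1)\leq5120K^5\Delta(y)+6.
\]
By \eqref{eq:close}, we also have $|u_k-u_1|\leq2\Delta_{P_0}(y)\leq2\Delta(y)$ for all $k$.

\textbf{Step 3:} We use the bound on the support. Since $n\geq q^{1/K}$ and $t\geq4K$, we have $q^{t+1}/n^{t-1}\leq q^{(1-\delta)t}$ with $\delta=1/(2K)$. By Step 2, Lemma~\ref{lem:notfull} applies with $\eta=6\cdot10^4K^5t^2\varepsilon$. On the other hand,
\[
\E u_1=H(Y)-H(Y_{-1})\geq t\alpha-(t-1)(\alpha+\varepsilon)\geq\alpha-t\varepsilon.
\]
Therefore
\[
\alpha\leq t\varepsilon+2K(7\eta+1)\leq16K\eta\leq10^7K^6t^2\big(\max(g,0)+1\big).
\]
This says that $\max(g,0)\geq c\alpha-1$. Since $g\geq-1$, we conclude that $g\geq c\alpha-2$.
\end{proof}

\subsection{The whole tower}

The \emph{rate} of a random vector $X$ in a tower of depth $T$ is $H(X)/T$. It is at most $L$.

\begin{prop}\label{prop:round}
Let $V$ be a tower of depth $tm$ and width at least $n$ over $\F_q$. Let $X$ be a random free vector of $V$ with rate $\rho$. Then there is a choice of $S$ for which the image of $X$ in $\psi_S(V)$ has rate at least $(1+c)\rho-2$.
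\end{prop}

\begin{proof}
Let $X_j$ be the class of $X$ modulo $V_{jt}$, so that
\[
H(X)=\sum_{j=1}^mH(X_{j-1}\mid X_j).
\]
Let $W_j$ be the section $V_{jt}/V_{(j-1)t}$, with columns discarded so that it has width $n$. For each value $z$ of $X_j$, choose a representative $x_z\in V$. Let $Y_{j,z}$ be the class of $X-x_z$ in $W_j$, conditioned on $X_j=z$. The average of $H(Y_{j,z})$ over $z$ is $H(X_{j-1}\mid X_j)$.

By Lemma~\ref{lem:few}, each $Y_{j,z}$ takes at most $q^{t+1}/n^{t-1}$ values. We apply Proposition~\ref{prop:gain} and average over $z$. This gives a single path $P_j$ in $W_j$ with
\begin{equation}\label{eq:section}
\E_z\,H\big(\varphi_{P_j}(Y_{j,z})\big)\geq\frac{1+c}t\,H(X_{j-1}\mid X_j)-2.
\end{equation}

Put $S=P_1\cup\cdots\cup P_m$, and let $Z_j$ be the class of $X$ modulo $V_{jt}+\spn{S}$. Then $Z_0$ is the image of $X$ in $\psi_S(V)$. Since $X_j$ determines $Z_j$,
\[
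H(Z_0)=\sum_{j=1}^mH(Z_{j-1}\mid Z_j)\geq\sum_{j=1}^mH(Z_{j-1}\mid X_j).
\]
By \eqref{eq:triangular}, we have $(V_{(j-1)t}+\spn{S})\cap V_{jt}=V_{(j-1)t}+\spn{P_j}$. So, given $X_j=z$, the variables $Z_{j-1}$ and $\varphi_{P_j}(Y_{j,z})$ determine each other. Thus $H(Z_{j-1}\mid X_j)$ is the left side of \eqref{eq:section}. Summing over $j$ and dividing by $m$ gives the result.
\end{proof}

\section{Lower bounds on the field size}\label{sec:main}

We no longer assume \eqref{eq:star}. The next theorem shows that a deep tower over a small field forces a shallower tower over a subfield.

\begin{thm}\label{thm:descent}
Let $K\geq1$ and $t\geq4K$ be integers, and put $s=4\cdot10^7K^7t^2$ and $T=t^s$. Suppose that $n\geq T^4$ and $q\leq n^K$. If there is a tower of depth $2T$ and width $2n$ over $\F_q$, then there is a tower of depth $t$ and width $\lceil n/3\rceil$ over a proper subfield of $\F_q$.
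\end{thm}

\begin{proof}
Suppose not, so that all the assumptions of Section~\ref{sec:growth} hold. Notice that $s=4K/c$. Let $X$ be a uniformly random free vector of the section $V_T$. By Lemma~\ref{lem:many}, its rate satisfies
\[
\rho_0\geq\frac{T-1}T\log\frac nT\geq\frac12\log n.
\]
Since $\log n\geq4s\log t\geq8/c$, we have $\rho_0\geq4/c$.

Apply Proposition~\ref{prop:round} $s$ times. This is allowed because the images of $X$ remain free and the width never falls below $2n-s\geq n$. By induction, the successive rates satisfy
\[
\rho_{i+1}\geq(1+c)\rho_i-2\geq(1+c/2)\rho_i.
\]
Hence
\[
\rho_s\geq(1+sc/2)\rho_0=(1+2K)\rho_0>K\log n\geq L.
\]
This is impossible, since no rate exceeds $L$.
\end{proof}

\begin{thm}\label{thm:main}
For every real $K>0$ there are $T$ and $w_0$ such that no tower of depth $T$ and width $w\geq w_0$ exists over a field with at most $w^K$ elements.
\end{thm}

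\begin{proof}
For $K<1$ we may take $T=2$, by \eqref{eq:linear}. It therefore suffices to deduce the statement for $K$ from the statement for $2K/3$.

Let $t$ be a depth that works for $2K/3$, and put $K'=\lceil K\rceil+1$. Every larger depth also works, by passing to a section, so we may assume $t\geq4K'$. Let $T$ be given by Theorem~\ref{thm:descent} for $K'$ and $t$.

Suppose there is a tower of depth $2T$ and width $w$ over $\F_q$, with $q\leq w^K$. Put $n=\lfloor w/2\rfloor$. If $w$ is large, then $n\geq T^4$ and $q\leq n^{K'}$. Theorem~\ref{thm:descent} then gives a tower of depth $t$ and width $w'\geq w/7$ over a proper subfield of $\F_q$. This subfield has at most $\sqrt q\leq w^{K/2}$ elements, and $w^{K/2}\leq(w')^{2K/3}$ for large $w$. This contradicts the choice of $t$, so depth $2T$ works for $K$.
\end{proof}

We can now answer the Question.

\begin{cor}\label{cor:main}
For every $K$ there are $T$ and $N_0$ with the following property. If $N\geq N_0$ and $q\leq N^K$, then every $N\times N$ upper triangular matrix over $\F_q$ has a nontrivial $T\times T$ minor equal to zero. In particular, no such matrix is totally nonsingular.
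\end{cor}

\begin{proof}
Let $T$ be given by Theorem~\ref{thm:main} for $K+1$. If a matrix has no such minor, then Lemma~\ref{lem:matrix} gives a tower of depth $T$ and width $w=\lfloor N/T\rfloor$ over $\F_q$. For large $N$ we have $q\leq w^{K+1}$, a contradiction.
\end{proof}

When there is no large subfield, one application of Theorem~\ref{thm:descent} is enough, and we may let $K$ grow with $N$.

\begin{thm}\label{thm:prime}
Let $N$ be sufficiently large, and suppose every proper subfield of $\F_q$ has at most $N^{1/3}$ elements. If there is an $N\times N$ triangular totally nonsingular matrix over $\F_q$, then $\log q\geq\frac12(\log N)^{11/10}$.
\end{thm}

\begin{proof}
Put $K=\lfloor(\log N)^{1/10}\rfloor$ and $t=4K$, and let $T$ be as in Theorem~\ref{thm:descent}. Then $\log T=O(K^9\log K)=o(\log N)$. So $n=\lfloor N/(4T)\rfloor$ satisfies $n=N^{1-o(1)}$ and $n\geq T^4$. By Lemma~\ref{lem:matrix}, there is a tower of depth $2T$ and width $2n$ over $\F_q$.

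If $q\leq n^K$, then Theorem~\ref{thm:descent} and \eqref{eq:linear} give a proper subfield with at least $n/3>N^{1/3}$ elements, contrary to hypothesis. Hence $\log q>K\log n=(1-o(1))(\log N)^{11/10}$.
\end{proof}

\section{Consequences and a conjecture}\label{sec:misc}

\subsection{Skew Schur functions}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$. The results of \cite{ACG} concern a fixed shape and a random homomorphism $\Lambda\to\F_q$. Our theorem gives a statement about every homomorphism.

\begin{cor}
For every $K>0$ there is a $T$ such that the following holds for all large $q$. Every ring homomorphism $\Lambda\to\F_q$ sends to zero some skew Schur function $s_{\lambda/\mu}$, where $\mu\subseteq\lambda$, the partition $\lambda$ has at most $T$ parts, and $\lambda_1\leq q^{1/K}$.
\end{cor}

\begin{proof}
Put $N=\lfloor q^{1/K}\rfloor$, so that $q\leq N^{K+1}$ for large $q$. Apply Corollary~\ref{cor:main} to the image of the matrix $(h_{j-i})_{i,j=1}^N$ of complete homogeneous symmetric functions. Let the vanishing minor have rows $r_1<\cdots<r_T$ and columns $c_1<\cdots<c_T$. Put $\lambda_{T+1-j}=c_j-j$ and $\mu_{T+1-j}=r_j-j$. Then $\mu\subseteq\lambda$ and $\lambda_1\leq N$. By the Jacobi-Trudi identity \cite[Theorem 7.16.1]{Sta}, the minor is the image of $s_{\lambda/\mu}$.
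\end{proof}

\begin{rem}
Skew shapes are needed here. Over a prime field $\F_p$, send $h_k$ to $1/k!$ for $k<p$. If all hook lengths of $\lambda$ are less than $p$, then $s_\lambda$ is sent to the reciprocal of their product, which is nonzero.
\end{rem}

\subsection{Hierarchical secret sharing}

Place $n$ participants on each of the levels $2,\ldots,T$. Call a set of participants \emph{authorized} if, for some $i$, it has at least $i$ members of level at most $i$. This is a hierarchical threshold access structure; see \cite{Bri,Tas}. A \emph{vector space scheme} for it assigns a vector over $\F_q$ to each participant and to a dealer, so that the dealer's vector lies in the span of a set of participants exactly when that set is authorized.

\begin{cor}
For every $K$ there is a $T$ such that, for large $n$, this access structure has no vector space scheme over a field with at most $n^K$ elements.
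\end{cor}

\begin{proof}
Regard the dealer as the only column of level $1$. Consider the matroid of the given vectors and the matroid whose independent sets are the admissible sets. In both, the circuits through the dealer are the minimal authorized sets with the dealer added. Both are connected, since any $i$ participants of level $i$ form a minimal authorized set. By a theorem of Lehman \cite[Section 4.3]{Oxl}, a connected matroid is determined by its circuits through one element, so the two matroids agree. Repeating the dealer's vector $n$ times gives a tower of depth $T$ and width $n$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Conjecture on the exponent}

In a matrix of variables with the zero pattern of a tower, each variable occurs, with degree one, in at most $\binom{nT-1}{T-1}$ maximal minors. So towers of depth $T$ and width $n$ exist whenever $q>\binom{nT-1}{T-1}$. For fixed $T$, the best exponent of $n$ is thus at most $T-1$, and Theorem~\ref{thm:main} shows that it is unbounded as $T$ grows. Each round of pivots divides the depth by $t$, so our method cannot approach this upper bound. We expect the upper bound to have the right order.

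\begin{conjecture}
There is a constant $\gamma>0$ such that every tower of depth $T\geq2$ and width $n$ over $\F_q$ satisfies $q\geq(n/T)^{\gamma T}$. In particular, $N\times N$ triangular totally nonsingular matrices require fields of size exponential in $N$.
\end{conjecture}

\end{document}
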